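\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\M{\mathcal M}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{\bf Milnor classes of transversal intersections from Nash
blow-ups\footnote{{\it Key-words:} Milnor classes, Schwartz-MacPherson
classes, Nash blow-up, local Euler obstruction, transversality.
\newline {\it Mathematics Subject Classification.} 14C17, 32S20, 32S15, 14B05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Callejas-Bedregal, Morgado and Seade
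for the Milnor class of a transversal intersection of local complete
intersections with arbitrary singularities. It works directly from
MacPherson's definition of Chern classes and rests on one exact sequence on
the fibre product of Nash blow-ups. It needs no characteristic cycles,
constructible sheaves, stratified Morse theory or resolution of
singularities, and it does not use the functoriality of MacPherson's
transformation.
\end{abstract}

\section*{Introduction}

A compact local complete intersection $X$ has two natural total Chern
classes: the Schwartz-MacPherson class $c^{SM}(X)$, and the class
$c^{Vir}(X)$ of its virtual tangent bundle. The signed difference
\[
\M(X)=(-1)^{\dim X}\big(c^{Vir}(X)-c^{SM}(X)\big)
\]
is the Milnor class of $X$. For isolated singularities its degree is the sum
of the Milnor numbers \cite{Suwa}. There are explicit formulas for
hypersurfaces \cite{Aluffi,Par-Pr}, and higher codimension is studied in
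\cite{BLSS}. Callejas-Bedregal, Morgado and Seade \cite{CMS12,CMS20}
determined how the Milnor class behaves under transversal intersections. Our
purpose is to give an elementary proof of their theorem.

Let $M$ be a compact complex manifold of dimension $n$. For $i=1,\dots,r$,
with $r\geq2$, let $X_i$ be the zero scheme of a regular section $s_i$ of a
holomorphic vector bundle $E_i$ of rank $d_i$. Put $X=X_1\cap\dots\cap X_r$
and $d=d_1+\dots+d_r$. Subspaces $P_1,\dots,P_r$ of $T_xM$ are called
{\it transversal} if $P_1\times\dots\times P_r$ and the diagonal together span
$(T_xM)^r$. We assume that the $X_i$ have Whitney stratifications such that,
at each $x\in X$, the tangent spaces of the $r$ strata through $x$ are
transversal.

\begin{Thm}\label{main}
The following identities hold in $H_*(X;\Z)$, and in the Chow group $A_*(X)$
when the data are algebraic:
\begin{align}
c^{SM}(X)&=c(TM|_X)^{1-r}\cap\big(c^{SM}(X_1)\cdots c^{SM}(X_r)\big),
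\label{SM}\\
c^{Vir}(X)&=c(TM|_X)^{1-r}\cap\big(c^{Vir}(X_1)\cdots c^{Vir}(X_r)\big),
\label{Vir}\\
\M(X)&=c(TM|_X)^{1-r}\cap\sum_{i=1}^r(-1)^{d-d_i}
\prod_{j<i}c^{SM}(X_j)\cdot\M(X_i)\cdot\prod_{j>i}c^{Vir}(X_j).
\label{Mil}
\end{align}
\end{Thm}

Formula \eqref{Mil} is Theorem 1 of \cite{CMS12}, with its indices and its
sign corrected (see Remark \ref{misprints}). Formulas \eqref{SM} and
\eqref{Vir} are the form published in \cite{CMS20}. The difficulty lies
entirely in \eqref{SM}.

The proofs in \cite{CMS12,CMS20} pass to characteristic cycles. They compare
multiplicities by means of sheaves of vanishing cycles, return to Chern
classes by Sabbah's formula \cite{Sabbah}, and finish with a formula for
Cartesian products \cite{Kw,O-Y}. The most economical proof we know is
Sch\"urmann's \cite{Sch17}, which also weakens the hypothesis. It rests on the
Lagrangian description of MacPherson's transformation $c_*$, on the theorem
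that characteristic cycles commute with non-characteristic pull-back, and on
Kwieci\'nski's product formula \cite{Kw}. The last of these comes from
resolution of singularities and the functoriality of $c_*$. Another route,
through Verdier specialization and the Fourier transformation, is indicated in
\cite[Corollary 0.1]{Sch02}.

We use none of these results. The class $c^{SM}(X_i)$ is a linear combination
of Mather classes, so \eqref{SM} reduces to the following statement.

\begin{Thm}\label{key}
Let $V_1,\dots,V_r$ be irreducible closed analytic subsets of $M$, and let
$V=V_1\cap\dots\cap V_r$. Suppose that, at every $x\in V$, any limits of
tangent spaces $P_1,\dots,P_r$ of $V_1,\dots,V_r$ are transversal. Then, in
$H_*(V;\Z)$,
\[
c^{Ma}(V_1)\cdots c^{Ma}(V_r)
=c(TM|_V)^{r-1}\cap c_*(\Eu_{V_1}\cdots\Eu_{V_r}).
\]
\end{Thm}

The idea is that the spaces $P_1\cap\dots\cap P_r$ form a vector bundle $K$ on
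the fibre product of the Nash blow-ups of the $V_i$. The Whitney sum formula
computes the Chern class of $K$. Its local version, after a linear homotopy,
shows that the Euler obstruction of $K$ is $\Eu_{V_1}\cdots\Eu_{V_r}$ (Lemma
\ref{local}). The fibre product need not be the Nash blow-up of $V$, but we
never have to identify it: each piece contributes a Mather class and the
corresponding Euler obstruction with the same coefficient (Proposition
\ref{same}).

Theorem \ref{key} also follows from \cite[Theorem 1.2]{Sch17}; our
contribution is the proof. The closest earlier argument is that of
Parusi\'nski and Pragacz \cite[Lemmas 1.1, 1.2 and Proposition 1.3]{PP}, who
treat Euler obstructions and Mather classes separately for a variety cut by a
section transversal to its strata. Restriction to the diagonal is used as in
\cite{CMS12,Sch17}. Proposition \ref{same} adapts the step by which MacPherson
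\cite{MacP} evaluates the components of his graph construction, and Lemma
\ref{curve} is a curve selection argument in the manner of Milnor
\cite[\S3]{Milnor}.

\section{Euler classes and intersection products}

Homology means Borel-Moore homology with integer coefficients. We recall the
standard formalism of \cite[\S\S19.1--19.2]{Ful}. If $C$ is closed in an
analytic space $Y$, cap product with a class in $H^*(Y,Y\setminus C)$ maps
$H_*(Y)$ to $H_*(C)$. This is compatible with cup and cross products and with
restriction to open sets, and it satisfies the projection formula for proper
maps.

Let $K$ be a complex vector bundle of rank $m$ on $Y$, and $\sigma$ a
continuous section whose zeros lie in $C$. The pull-back of the Thom class by
$\sigma$ is the Euler class $e(K,\sigma)\in H^{2m}(Y,Y\setminus C)$. It is
unchanged by homotopies of $\sigma$ whose zeros stay in $C$, and for $C=Y$ it
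is $c_m(K)$. If $\tau$ is a section of $L$ with zeros in $C'$, then
\begin{equation}\label{sum}
e(K\oplus L,\sigma\oplus\tau)=e(K,\sigma)\cup e(L,\tau)
\quad\text{in }H^*\big(Y,Y\setminus(C\cap C')\big).
\end{equation}

Let $\Delta\simeq M$ be the diagonal of $M^r$. Its codimension is $k=n(r-1)$,
its normal bundle is $TM^{\oplus r-1}$, and we denote its Thom class by
$\theta$. A map $h:Y\to M^r$ gives the Gysin homomorphism
\[
\Delta^!=h^*\theta\cap(\,\cdot\,):H_*(Y)\longrightarrow H_{*-2k}(h^{-1}\Delta),
\]
which commutes with proper push-forward and with Chern classes. The
intersection product of classes on closed analytic subsets of $M$ is
$\alpha_1\cdots\alpha_r=\Delta^!(\alpha_1\times\dots\times\alpha_r)$. It is a
class on the intersection of these subsets.

\section{Chern classes of singular varieties}

If $X\subset M$ is the zero scheme of a regular section $s$ of a bundle $E$,
its fundamental class is $[X]=e(E,s)\cap[M]$ (see
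\cite[\S\S14.1, 19.2]{Ful}), and its virtual class is
$c^{Vir}(X)=c(TM|_X)\,c(E|_X)^{-1}\cap[X]$.

We state MacPherson's definitions in a notation that will serve for other
bundles too. Let $f:Z\to M$ be a holomorphic map from a compact analytic
space, $K\subset f^*TM$ a holomorphic subbundle of rank $m$, and
$\zeta\in H_{2m}(Z)$. Fix a chart centred at $x\in M$. Over this chart $f(z)$
is a vector and $K_z$ is a subspace of $\C^n$, so orthogonal projection gives
the {\it radial section}
\[
\sigma_K(z)=\pr_{K_z}f(z).
\]
If $\sigma_K$ vanishes only on $f^{-1}(x)$ in some neighbourhood of this
fibre, we restrict to that neighbourhood and put
\[
\Eu(K,\zeta)(x)=\deg\big(e(K,\sigma_K)\cap\zeta\big).
\]
The class in parentheses lies in $H_0(f^{-1}(x))$.

Let $V\subset M$ be an irreducible closed analytic set. Its Nash blow-up
$\nu:\tilde V\to V$ is the space of pairs $(y,P)$, where $P$ is a limit at $y$
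of tangent spaces to $V_{\rm reg}$. The spaces $P$ form the Nash bundle
$T_V\subset\nu^*TM$. The Mather class and the local Euler obstruction are
\[
c^{Ma}(V)=\nu_*\big(c(T_V)\cap[\tilde V]\big),\qquad
\Eu_V=\Eu(T_V,[\tilde V]).
\]
This is the definition of \cite{MacP}, with the form $d\|y\|^2$ converted into
a vector by the metric; it does not depend on the chart. The functions
$\Eu_V$, with $V$ contained in a closed analytic set $X$, are a basis of the
constructible functions on $X$. One defines a homomorphism $c_*$ to $H_*(X)$
by $c_*(\Eu_V)=c^{Ma}(V)$, and sets $c^{SM}(X)=c_*(\mathbf 1_X)$. We omit
push-forwards by inclusions from the notation.

Strata are taken to be connected. If $V$ is a union of strata of a Whitney
stratification, condition (a) says that
\begin{equation}\label{a}
P\supset T_yS\quad\text{whenever }(y,P)\in\tilde V
\text{ and $y$ lies in the stratum $S$.}
\end{equation}
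The next fact is classical \cite{BS}, and in \cite{CMS12} it is part of the
definition of $c^{SM}$. We include a proof for completeness.

\begin{lemma}\label{strata}
If $X$ is Whitney stratified, then $\mathbf 1_X=\sum_Sb_S\Eu_{\overline S}$
for some integers $b_S$, where $S$ runs over the strata.
\end{lemma}

\begin{proof}
The function $\Eu_{\overline S}$ is $1$ on $S$ and $0$ outside $\overline S$.
By triangularity it suffices to show that, if $V$ is the closure of a stratum,
then $\Eu_V$ is locally constant on each stratum $S\subset V$. Work in a small
ball about a point of $S$. By condition (b) and \eqref{a}, if $a\in S$,
$(y,P)\in\tilde V$ and $y\neq a$, the secant $y-a$ makes a small angle with
$P$. So the section $\pr_P(y-a)$, which computes $\Eu_V(a)$, vanishes over the
ball only on $\nu^{-1}(a)$. Moving $a$ along a path in $S$ gives a homotopy
with compact zero set, and the degree does not change.
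\end{proof}

\section{Bundles tangent to a map}

Let $f:Z\to M$ and $K\subset f^*TM$ be as above. The results of this section
apply to any compact complex manifold, in particular to $M^r$.

\begin{definition}
The bundle $K$ is {\it tangent to $f$} if
$(f\circ\gamma)'(\tau)\in K_{\gamma(\tau)}$ for every real analytic arc
$\gamma$ in $Z$ and every $\tau$.
\end{definition}

This property is preserved by holomorphic pull-back. The Nash bundle $T_V$ is
tangent to $\nu$. Indeed, away from a discrete set of values of $\tau$, the
arc $\nu\circ\gamma$ stays locally in one stratum of a Whitney stratification
of $V$, so \eqref{a} applies. The remaining values follow by continuity.

\begin{lemma}\label{curve}
Let $K$ be tangent to $f$. In a chart centred at $x$, write $f=u+t$ according
to an orthogonal decomposition $\C^n=A\oplus A^\perp$. Then $f^{-1}(x)$ has a
neighbourhood on which, for all $0<\lambda\leq1$,
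\[
\lambda u(z)+t(z)\perp K_z\quad\Longrightarrow\quad f(z)=0 .
\]
\end{lemma}

\begin{proof}
Otherwise, since $f^{-1}(x)$ is compact, the semianalytic set of pairs
$(z,\lambda)$ violating the implication has a point of $f^{-1}(x)\times[0,1]$
in its closure. The curve selection lemma \cite{Loj} gives a real analytic arc
$(z(\tau),\lambda(\tau))$ that starts at this point and lies in the set for
$\tau>0$. Along the arc the velocity $u'+t'$ belongs to $K$, so it is
orthogonal to $\lambda u+t$. Hence
\[
\lambda\,(\|u\|^2)'+(\|t\|^2)'=0 .
\]
The functions $\|u\|^2$ and $\|t\|^2$ are analytic, non-negative and zero at
$\tau=0$. Each is therefore identically zero or has positive derivative for
small $\tau>0$. They are not both identically zero, which is a contradiction.
\end{proof}

The case $\lambda=1$ shows that $\Eu(K,\zeta)$ is defined at every point when
$K$ is tangent to $f$.

We call $\zeta\in H_{2m}(Z)$ {\it admissible} if it is a finite sum of classes
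$\pi_*(\beta\cap[W])$, where $W$ is an irreducible compact analytic space,
$\pi:W\to Z$ is holomorphic and $\beta\in H^{2\dim W-2m}(W)$. For example, the
class of an analytic cycle is admissible.

\begin{proposition}\label{same}
Let $K$ be tangent to $f$, of rank $m$, and let $\zeta\in H_{2m}(Z)$ be
admissible. Then $\Eu(K,\zeta)$ is a constructible function on $f(Z)$, and
\[
c_*\big(\Eu(K,\zeta)\big)=f_*\big(c(K)\cap\zeta\big).
\]
\end{proposition}

\begin{proof}
By additivity and the projection formula we may assume that $Z$ is reduced and
irreducible and that $\zeta=\beta\cap[Z]$. Let $V=f(Z)$. Replacing $Z$ by the
closure of the graph of the meromorphic map $\nu^{-1}\circ f$, we may also
assume that $f=\nu\circ g$ with $g:Z\to\tilde V$ holomorphic.

At a general point $z$ we have $T_{f(z)}V=df(T_zZ)\subset K_z$. By continuity,
$g^*T_V$ is a subbundle of $K$ on all of $Z$. The quotient $Q$ has rank
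$q=m-\dim V$. For $j<q$ the class $g_*(c_j(Q)\cap\zeta)$ vanishes, because its
dimension exceeds that of $\tilde V$. So there is an integer $\ell$ with
\[
g_*\big(c(Q)\cap\zeta\big)=g_*\big(c_q(Q)\cap\zeta\big)=\ell\,[\tilde V].
\]
Since $c(K)=g^*c(T_V)\cup c(Q)$, we obtain
$f_*(c(K)\cap\zeta)=\ell\,c^{Ma}(V)$.

Over a chart, split $K=g^*T_V\oplus Q$ orthogonally. The first component of
$\sigma_K$ is $g^*\sigma_{T_V}$, so \eqref{sum} gives
$e(K,\sigma_K)=g^*e(T_V,\sigma_{T_V})\cup c_q(Q)$. Hence
$\Eu(K,\zeta)=\ell\,\Eu_V$, with the same integer $\ell$. The result now
follows from the definition of $c_*$.
\end{proof}

\section{Nash bundles and the diagonal embedding}

Let $V_1,\dots,V_r$ be as in Theorem \ref{key}. Put
\[
Y=\tilde V_1\times\dots\times\tilde V_r,\qquad
T=T_{V_1}\times\dots\times T_{V_r},
\]
and let $h:Y\to M^r$ be the projection. The fibre product of the Nash blow-ups
is $Z=h^{-1}(\Delta)$, and $h$ restricts to a map $f:Z\to M$ with image $V$.
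The transversality hypothesis says that $T|_Z$ maps onto the normal bundle of
$\Delta$. We therefore have an exact sequence of vector bundles
\begin{equation}\label{seq}
0\longrightarrow K\longrightarrow T|_Z\longrightarrow
f^*TM^{\oplus r-1}\longrightarrow0,
\end{equation}
where $K\subset f^*TM$ has fibres $P_1\cap\dots\cap P_r$ and rank
$m=\dim Y-k$. Since each $T_{V_i}$ is tangent to the projection of
$\tilde V_i$, the bundle $T$ is tangent to $h$ and $K$ is tangent to $f$. We
set
\[
\zeta=\Delta^![Y]\in H_{2m}(Z).
\]

\begin{lemma}\label{adm}
The class $\zeta$ is admissible.
\end{lemma}

\begin{proof}
Let $B$ be the blow-up of $M^r$ along $\Delta$, and let $\theta_D$ be the Thom
class of its exceptional divisor $D$. By the Thom isomorphism, $\theta$ pulls
back to $\beta\cup\theta_D$ for some $\beta\in H^{2k-2}(D)$. Transversality
gives $Z\neq Y$, and the blow-up $\pi:\hat Y\to Y$ along the subspace $Z$ maps
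to $B$. The class $\theta_D\cap[\hat Y]$ lies in the top homology of the
hypersurface $\pi^{-1}(Z)$, so it is a combination $\sum n_j[W_j]$ of its
components. By the projection formula,
$\zeta=\sum n_j\,\pi_*(\beta\cap[W_j])$.
\end{proof}

\begin{lemma}\label{local}
We have $\Eu(K,\zeta)=\Eu_{V_1}\cdots\Eu_{V_r}$.
\end{lemma}

\begin{proof}
Fix $x\in V$ and a chart centred at $x$, and use the product chart on $M^r$.
The radial section $\sigma_T$ is the direct sum of the radial sections of the
$T_{V_i}$. By \eqref{sum},
\begin{equation}\label{prod}
\Eu_{V_1}(x)\cdots\Eu_{V_r}(x)=\deg\big(e(T,\sigma_T)\cap[Y]\big).
\end{equation}

Let $A\subset(\C^n)^r$ be the diagonal, and write $h=u+t$ with $u\in A$ and
$t\in A^\perp$. Over the chart, $Z=\{t=0\}$ and $h^*\theta=e(A^\perp,t)$. On a
neighbourhood $\Omega$ of $f^{-1}(x)=h^{-1}(0)$ in $Y$ we still have
$T+A=(\C^n)^r$, so $K$ extends to the bundle $K=T\cap A$ on $\Omega$. Let $L$
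be its orthogonal complement in $T$. Since $A^\perp$ is orthogonal to $K$, the
projection $\pr_T$ maps $A^\perp$ into $L$. This map is an isomorphism,
because its kernel is $(T+A)^\perp=0$ and both sides have rank $k$.

Consider the sections of $T=K\oplus L$ given by
\[
\sigma_\lambda=\pr_K(u)\oplus\pr_L(\lambda u+t),\qquad0\leq\lambda\leq1 .
\]
Then $\sigma_1=\sigma_T$. The section $\pr_K(u)$ restricts to $\sigma_K$ on
$Z$, since the identification $\C^n\simeq A$ only rescales the metric. For
$\lambda>0$, the section $\sigma_\lambda$ vanishes exactly where
$\lambda u+t\perp T$. For $\lambda=0$, it vanishes exactly where $t=0$ and
$\sigma_K=0$. We apply Lemma \ref{curve} to $T$ in the first case and to $K$
in the second. After shrinking $\Omega$, all the zeros of the homotopy lie in
$f^{-1}(x)$. Therefore
\[
e(T,\sigma_T)=e(T,\sigma_0)=e(K,\pr_Ku)\cup e(A^\perp,t)
=e(K,\pr_Ku)\cup h^*\theta .
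\]
Capping with $[Y]$ gives $e(T,\sigma_T)\cap[Y]=e(K,\sigma_K)\cap\zeta$, and
the lemma follows from \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By the definition of the intersection product and by \eqref{seq},
\begin{align*}
c^{Ma}(V_1)\cdots c^{Ma}(V_r)&=\Delta^!h_*\big(c(T)\cap[Y]\big)
=f_*\big(c(T|_Z)\cap\zeta\big)\\
&=c(TM|_V)^{r-1}\cap f_*\big(c(K)\cap\zeta\big).
\end{align*}
By Proposition \ref{same} and Lemmas \ref{adm} and \ref{local}, the class
$f_*(c(K)\cap\zeta)$ equals $c_*(\Eu_{V_1}\cdots\Eu_{V_r})$.
\end{proof}

\section{Intersection product formula}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{strata} we can write
$\mathbf 1_{X_i}=\sum b_{S_i}\Eu_{\overline{S_i}}$, where $S_i$ runs over the
strata of $X_i$. Transversal subspaces remain transversal when they are
enlarged. So, by \eqref{a}, every tuple
$(\overline{S_1},\dots,\overline{S_r})$ satisfies the hypothesis of Theorem
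\ref{key}. Multiply its conclusion by $b_{S_1}\cdots b_{S_r}$ and sum over all
tuples. Since $\mathbf 1_{X_1}\cdots\mathbf 1_{X_r}=\mathbf 1_X$, this gives
\eqref{SM}.

Every non-empty intersection $S_1\cap\dots\cap S_r$ has codimension at least
$d$, so the section $s_1\oplus\dots\oplus s_r$ defining $X$ is regular. By
\eqref{sum},
\[
[X_1]\cdots[X_r]=\big(e(E_1,s_1)\cup\dots\cup e(E_r,s_r)\big)\cap[M]=[X].
\]
Capping with $c(TM)\prod_ic(E_i)^{-1}$ gives \eqref{Vir}.

Now subtract \eqref{SM} from \eqref{Vir} and use the identity
\[
\prod_iv_i-\prod_iw_i=\sum_i\Big(\prod_{j<i}w_j\Big)(v_i-w_i)
\Big(\prod_{j>i}v_j\Big)
\]
with $v_i=c^{Vir}(X_i)$ and $w_i=c^{SM}(X_i)$. We have
$v_i-w_i=(-1)^{n-d_i}\M(X_i)$, so multiplying by $(-1)^{n-d}$ yields
\eqref{Mil}.

Finally, suppose that the data are algebraic. We read the same proof in Chow
groups, with the refined Gysin map $\Delta^!$ of \cite[\S6.2]{Ful}. Now
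$\zeta\in A_m(Z)$ is represented by a cycle, so Lemma \ref{adm} is not needed
and Proposition \ref{same} is used with $\beta=1$. The function $\Eu(K,\zeta)$
is defined by the homology class of $\zeta$. The cycle map commutes with
$\Delta^!$, with proper push-forward and with Chern classes
\cite[Chapter 19]{Ful}. Hence Lemma \ref{local} is unchanged, and the integer
$\ell$ in Proposition \ref{same} is the same in both theories. The equality
$[X_1]\cdots[X_r]=[X]$ holds in $A_*(X)$ by \cite[Proposition 14.1]{Ful}.
\end{proof}

The symmetric form of the formula, \cite[Theorem 4.1]{CMS12}, follows at once.

\begin{corollary}
Under the hypotheses of Theorem \ref{main},
\[
\M(X)=(-1)^{nr-n}\,c(TM|_X)^{1-r}\cap
\sum_{I}(-1)^{\sum_{i\in I}(n-d_i)}
\prod_{i\in I}c^{SM}(X_i)\cdot\prod_{i\notin I}\M(X_i),
\]
where $I$ runs over the subsets of $\{1,\dots,r\}$ other than the whole set.
\end{corollary}

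\begin{proof}
Substitute $c^{Vir}(X_i)=c^{SM}(X_i)+(-1)^{n-d_i}\M(X_i)$ in \eqref{Vir},
expand, and subtract \eqref{SM}. In $\M(X)$ the term indexed by $I$ has sign
exponent $n-d+\sum_{i\notin I}(n-d_i)$, which has the same parity as
$nr-n+\sum_{i\in I}(n-d_i)$.
\end{proof}

\begin{remark}\label{misprints}
In \cite[Theorem 1]{CMS12} the inequalities defining the factors $a_{j,i}$ are
reversed. One should read $a_{j,i}=c^{Vir}(X_{j+1})$ for $j\geq i$ and
$a_{j,i}=c^{SM}(X_j)$ for $j<i$. The sign printed there is $(-1)^{r-1}$, which
agrees with \eqref{Mil} when all the $d_i$ are odd, as for hypersurfaces. Both
corrections are needed. In $\mathbb P^4$, let $X_1$ be a pair of hyperplanes
and $X_2$ a general plane. Then $X$ is a conic with one node and
$\M(X)=[pt]$, while the printed formula gives $-[pt]$. If $X_1$ and $X_2$ are
exchanged, it gives a class with a non-zero component of dimension one.
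\end{remark}

\begin{remark}
The preprint \cite{CMS12} states a second theorem, independent of the first,
which compares a local complete intersection with a hypersurface in
$\mathbb P(E^\vee)$. We do not treat it, because that formula is false as
printed, as shown in \cite{CCMS}. For instance, if $E$ has rank at least two
and the singularities are isolated, its right-hand side vanishes for reasons
of dimension. The correct comparison is due to Aluffi
\cite[Corollary 3.6]{Aluffi2}, and its analytic version is in \cite{CCMS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aluffi} P. Aluffi, {\it Chern classes for singular hypersurfaces},
Trans. Amer. Math. Soc. 351 (1999), 3989--4026.

\bibitem{Aluffi2} P. Aluffi, {\it The Chern-Schwartz-MacPherson class of an
embeddable scheme}, Forum Math. Sigma 7 (2019); arXiv:1805.11116.

\bibitem{BLSS} J.-P. Brasselet, D. Lehmann, J. Seade and T. Suwa, {\it Milnor
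classes of local complete intersections}, Trans. Amer. Math. Soc. 354 (2002),
1351--1371.

\bibitem{BS} J.-P. Brasselet and M.-H. Schwartz, {\it Sur les classes de Chern
d'un ensemble analytique complexe}, Ast\'erisque 82--83 (1981), 93--147.

\bibitem{CCMS} R. Callejas-Bedregal, F. Caraballo, M. F. Z. Morgado and
J. Seade, {\it The Cayley-Bedregal reduction for Milnor and Hirzebruch-Milnor
classes}, arXiv:2611.13267 (2026).

\bibitem{CMS12} R. Callejas-Bedregal, M. F. Z. Morgado and J. Seade, {\it On
the Milnor classes of local complete intersections}, arXiv preprint, August
2012.

\bibitem{CMS20} R. Callejas-Bedregal, M. F. Z. Morgado and J. Seade, {\it On
the Chern classes of singular complete intersections}, J. Topology 13 (2020),
159--174; arXiv:1909.01117.

\bibitem{Ful} W. Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Kw} M. Kwieci\'nski, {\it Formule du produit pour les classes
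caract\'eristiques de Chern-Schwartz-MacPherson et homologie d'intersection},
C. R. Acad. Sci. Paris 314 (1992), 625--628.

\bibitem{Loj} S. {\L}ojasiewicz, {\it Ensembles semi-analytiques}, IHES, 1965.

\bibitem{MacP} R. MacPherson, {\it Chern classes for singular algebraic
varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem{Milnor} J. Milnor, {\it Singular Points of Complex Hypersurfaces},
Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{O-Y} T. Ohmoto and S. Yokura, {\it Product formulas for the Milnor
class}, Bull. Polish Acad. Sci. Math. 48 (2000), 387--401.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, {\it Chern-Schwartz-MacPherson
classes and the Euler characteristic of degeneracy loci and special divisors},
J. Amer. Math. Soc. 8 (1995), 793--817.

\bibitem{Par-Pr} A. Parusi\'nski and P. Pragacz, {\it Characteristic classes
of hypersurfaces and characteristic cycles}, J. Algebraic Geom. 10 (2001),
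63--79.

\bibitem{Sabbah} C. Sabbah, {\it Quelques remarques sur la g\'eom\'etrie des
espaces conormaux}, Ast\'erisque 130 (1985), 161--192.

\bibitem{Sch02} J. Sch\"urmann, {\it A generalized Verdier-type Riemann-Roch
theorem for Chern-Schwartz-MacPherson classes}, arXiv:math/0202175 (2002).

\bibitem{Sch17} J. Sch\"urmann, {\it Chern classes and transversality for
singular spaces}, in: Singularities in Geometry, Topology, Foliations and
Dynamics, Birkh\"auser, 2017, 207--231; arXiv:1510.01986.

\bibitem{Suwa} T. Suwa, {\it Classes de Chern des intersections compl\`etes
locales}, C. R. Acad. Sci. Paris 324 (1997), 67--70.

\end{thebibliography}

\end{document}
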